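\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{st}{}{}{\itshape}{}{\bfseries}{.}{.5em}{(#2) #1}
\newtheoremstyle{pa}{}{}{}{}{\bfseries}{.}{.5em}{(#2) #3}
\theoremstyle{st}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{pa}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\vect}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Half-canonical curves and $K3$ curves of index $2$}
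\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\P^r$ be a smooth curve of genus $g\leq 4r+c_0$, embedded by a
theta-characteristic and lying on no cubic scroll. We prove that if $r$ is large with
respect to $c_0$, then $C$ lies on a surface of degree about $2r$ and Kodaira dimension at
most $0$. For $g=4r-3$, the smallest possible value, $C$ is a quadric section of a surface
with canonical hyperplane sections. This characterises $K3$ curves of index $2$ by their
spin structure, provided singular surfaces are allowed. For $g=4r-2$ the result applies to
the exceptional curves of Eisenbud, Lange, Martens and Schreyer. When the surface is not
ruled we find exactly two types of such curves: the known one, and a second one whose
general member lies on no $K3$ surface.
\end{abstract}

\section{Introduction}

A \emph{half-canonical curve} is, in this article, a smooth complex curve $C\subset\P^r$
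embedded by the complete linear series of a theta-characteristic $\theta$. We write $g$ for
its genus, so that its degree is $g-1$. We consider the curves which lie on no cubic scroll
of codimension $2$, in the following sense:
\begin{equation}
\tag{$\star$}\label{star}
\text{there is no decomposition $\theta=L+M$ with $h^0(L)\geq2$ and $h^0(M)\geq3$.}
\end{equation}
Such a decomposition has $\Cliff(L)+\Cliff(M)\leq g-7$, so \eqref{star} holds whenever
$\Cliff(C)\geq (g-6)/2$. Our main result produces a surface from the pair $(C,\theta)$.

\begin{theorem}\label{t:main}
For every integer $c_0$ there exist $r_0$ and $d_0$ with the following property. Let
$C\subset\P^r$ be a half-canonical curve satisfying \eqref{star}, with $r\geq r_0$ and
$g\leq4r+c_0$. Then $g\geq 4r-3$, and $C$ lies on an integral surface $S$ of Kodaira
dimension at most $0$ such that
\[
2r-2\leq\deg S\leq 2r+d_0 .
\]
The quadrics containing $S$ have codimension at most $1$ among those containing $C$.
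\end{theorem}

The first two values of the genus are related to existing questions, which we now describe.

\begin{para}[$K3$ curves of index $2$ {\normalfont(Section~\ref{S:low})}]
A smooth quadric section of a $K3$ surface of degree $2r-2$ in $\P^r$ is half-canonical of
genus $4r-3$. If the surface is very general, the curve has Clifford index $2r-4$
\cite[\S2]{CD}, hence satisfies \eqref{star}. Ciliberto and Dedieu \cite{CD} ask to what
extent these curves exhaust the spin curves of genus $4r-3$ with $r+1$ sections, and they
suggest looking for a characterisation of Brill--Noether type. They find all the components
of this spin locus for $r=3,4$, and obtain partial results for $r=5$. We give the following
answer for all large $r$.
\end{para}

\begin{theorem}\label{t:index2}
Let $C\subset\P^r$ be a half-canonical curve of genus $4r-3$ satisfying \eqref{star}, for
instance one of Clifford index $2r-4$. If $r$ is large enough, then $C$ is the complete
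intersection of a quadric and a normal surface $S$ of degree $2r-2$ whose hyperplane
sections are canonical curves. Either $S$ is a $K3$ surface with at most rational double
points, or it is birationally ruled.
\end{theorem}

These are the surfaces studied by Epema \cite{Ep}. They are also the ones produced by the
theorem of Arbarello, Bruno and Sernesi \cite{ABS} on curves with non-surjective
Gauss--Wahl map. Here no assumption on that map is made. Some condition such as
\eqref{star} is needed: on a balanced rational normal fourfold scroll in $\P^r$, three
general divisors of classes $2H-a_iF$, with $\sum a_i=r-5$ and $|a_i-a_j|\leq1$, meet in a
half-canonical curve of genus $4r-3$. These curves have $5r+O(1)$ moduli, whereas $K3$
curves have at most $4r+16$.

\begin{para}[Exceptional curves {\normalfont(Section~\ref{S:low})}]
A curve is \emph{exceptional} if its Clifford index is not computed by a pencil. Eisenbud,
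Lange, Martens and Schreyer \cite{ELMS} conjecture that, apart from plane curves, the
exceptional curves are the half-canonical curves in $\P^r$ of genus $4r-2$ and gonality
$2r$. These have Clifford index $2r-3$, so they satisfy \eqref{star}. Examples on $K3$
surfaces are constructed in \cite{ELMS} for every $r$, and Knutsen \cite{Kn} has determined
all the exceptional curves on $K3$ surfaces.
\end{para}

\begin{theorem}\label{t:exc}
Let $C\subset\P^r$ be a half-canonical curve of genus $4r-2$ satisfying \eqref{star}. If
$r$ is large enough, then $C$ lies on an integral surface $S$ with
$2r-2\leq\deg S\leq2r$. Assume that $S$ is not birationally ruled, and let $H$ be the
hyperplane class on its minimal resolution $\tilde S$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\tilde S$ is a $K3$ surface, $H^2=2r-2$, and $C\sim 2H+R$ with $R^2=-2$ and
$H\cdot R=1$;
\item[(b)] $\tilde S$ is the blow-up at one point of a $K3$ surface $(S_0,H_0)$ of degree
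$2r$, with exceptional curve $E$, and $H\sim H_0-E$, $C\sim2H_0-3E$.
\end{itemize}
\end{theorem}

Case (a) is the construction of \cite{ELMS}. Case (b) also gives exceptional curves, which
we have not found in the literature.

\begin{proposition}\label{p:new}
For every $r\geq6$, a very general curve of type (b) is exceptional, of genus $4r-2$ and
gonality $2r$, and lies on no $K3$ surface.
\end{proposition}

We do not compute $r_0$, for which our proof gives a very large value. Nor do we decide
which of the ruled surfaces above are limits of $K3$ surfaces.

\begin{para}[Castelnuovo theory {\normalfont(Sections~\ref{S:cubic}--\ref{S:surface})}]
Eisenbud and Harris \cite{EH} conjectured that at least $2n+2m+1$ points of $\P^n$ in
symmetric position, which impose $2n+m$ conditions on quadrics, lie on a curve of degree at
most $n+m-1$, provided $m\leq n-2$. The cases $m\leq4$ are due to Castelnuovo, Fano,
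Eisenbud--Harris and Petrakiev \cite{Pe}; see \cite{Ra} for an infinitesimal approach.
The hyperplane section of a projectively normal half-canonical curve of genus $4r-3+c$ has
$m=n-1+c$. Thus Theorem~\ref{t:main} concerns a range beyond that of the conjecture.

From this theory we borrow the use of monodromy \cite{EGH,Pe}, and the study of the quadrics
containing the span of many points of the curve, which goes back to Castelnuovo, Fano and
Petri. We first use the residue theorem to show that almost all quadrics containing $C$ have
a common tangent plane at each point of $C$ (Section~\ref{S:first}). We then show that
their base scheme is generically smooth along $C$, hence contains a surface
(Section~\ref{S:surface}). Both steps use a lemma on cubic forms (Section~\ref{S:cubic}).
\end{para}

\section{Preliminaries}

\begin{para}[Notation]
Until Subsection~\ref{s:new}, $C$ is as in Theorem~\ref{t:main} and $r$ is large. The
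constants implied by $O(\cdot)$ depend only on $c_0$. We set $n=r-1$ and $g-1=4n+c$. We
denote by $I$ the space of quadrics containing $C$, and by $\epsilon$ the corank of
$\Sym^2H^0(\theta)\to H^0(K_C)$. Finite sets are written additively.
\end{para}

\begin{lemma}\label{l:gon}
The gonality of $C$ is at least $2r-2$. One has $c\geq0$ and $\epsilon=O(1)$.
\end{lemma}

\begin{proof}
For a base point free pencil $L$, the pencil trick and Riemann--Roch give
\begin{equation}\label{e:trick}
2h^0(\theta-L)\geq 2r+2-\deg L,
\end{equation}
and the first assertion follows from \eqref{star}. Put $h=g-\epsilon$. If $h\geq4r-2$
there is nothing more to prove. Otherwise the quadrics of rank at most $4$ in $\P(I)$ form
a variety of dimension at least $4r-3-h$. Each gives a decomposition $\theta=L+M$ with
$\deg L\leq(g-1)/2$. By \eqref{star} one has $h^0(L)=h^0(M)=2$, so $L$ determines the
quadric. By \cite{FHL}, if $\dim W^1_k\geq2$ then $W^1_{k-1}$ is non-empty of dimension at
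least $\dim W^1_k-2$. As $W^1_{2r-3}=\emptyset$, we get $4r-3-h\leq g-4r+4$, that is
$\epsilon\leq2c+1$.
\end{proof}

\begin{para}[Symmetric position]\label{p:sym}
Let $\F$ be an algebraic closure of the function field of the dual of $\P^r$, and
$\Gamma\subset\P^n_\F$ the generic hyperplane section of $C$. The Galois group induces all
permutations of $\Gamma$ \cite[III.1]{ACGH}. An object attached to some subsets of $\Gamma$
is \emph{symmetric} if it is stable under the semilinear action of the subgroup preserving
these subsets. We use two consequences of symmetry.

(S1) If the sum of a symmetric family of subspaces indexed by points has dimension $\ell$,
then any $\ell$ of them have the same sum. Indeed the dimension of the sum of $j$ of them
depends only on $j$, so it increases strictly until it is maximal. In particular, a
symmetric subspace of $\F^D$ of dimension $\ell$ contains a vector whose zero set is any
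prescribed set of fewer than $\ell$ points.

(S2) Let $N$ be a symmetric space of functions $\xi$ on the unordered pairs of distinct
points of $D$. If some $\xi\in N$ is non-zero on exactly one of the pairs contained in a
subset $T$, then $\dim N\geq\binom{|T|}2$, as one sees by permuting $T$.

Let $V_j$ be the space of forms of degree $j$ on $\P^n$, and $V=V_1$. We view forms as
functions near $\Gamma$, by dividing by a fixed linear form. For $D\subset\Gamma$ with
$|D|<n$, let $A_D\subset V$ be the space of forms vanishing on $D$. Choose forms $x_p$,
$p\in D$, with $x_p(k)=\delta_{pk}$ for $k\in D$. The quadrics vanishing on $D$ form the
space
\[
V_2(-D)=A_DV\oplus\vect{x_ix_j: i\neq j}.
\]
Let $J$ be a symmetric space of quadrics containing $\Gamma$. We denote by $J_D$ the
subspace of those containing the span $\vect D$, and by $J^P$ the subspace of those singular
at all points of $P$. We write $dQ(p)\in V$ for the differential of $Q$ at $p$, and set
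\begin{align*}
\nu_J&=\dim V_2(-D)/(A_DV+J) &&\text{for } |D|=n-1,\\
\delta_J(j)&=\dim A_{P+z}/\{dQ(z):Q\in J^P\} &&\text{for } |P|=j,\ z\in\Gamma-P.
\end{align*}
This paragraph and the next lemma apply to any integral non-degenerate curve.
\end{para}

\begin{lemma}\label{l:restr}
Let $P\subset E\subset D$, with $|D|=n-1$ and $\binom{|D-E|}2>\nu_J+2|P|$.
\begin{itemize}
\item[(i)] Each $x_ix_j$, with $i\neq j$ in $E-P$, agrees on $\vect E$ with a quadric in
$J^P$.
\item[(ii)] If $p\in P$ and $\delta_J(|P|-1)=0$, then $Q\mapsto dQ(p)$ maps
$J^{P-p}\cap J_E$ onto $A_E$.
\item[(iii)] $J^P$ is the sum of the spaces $J^P\cap J_{E'}$ with $E'\supset P$ and
$|E'|=|E|$.
\end{itemize}
\end{lemma}

\begin{proof}
The combinations of the $x_ix_j$, $i\neq j$ in $D-P$, which are restrictions to $\vect D$
of quadrics in $J$ have codimension at most $\nu_J$. For such a quadric, being singular
along $P$ amounts to $2|P|$ conditions. So the annihilator of the restriction of $J^P$ has
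dimension at most $\nu_J+2|P|$. Let $E^+$ be $E$ plus one point of $D$. By (S2) no non-zero
element of this annihilator is supported on $E^+-P$. This proves (i) for $E^+$, hence for
$E$. A lift of $x_ix_j$ from $\vect{E^+}$ contains $\vect{E^+-i}$, which gives (iii). For
(ii), take $Q\in J^{P-p}$ with the required differential and correct it by (i).
\end{proof}

\begin{para}[Residues]\label{p:res}
Since $C$ is linearly normal, $I\otimes\F$ is the space of quadrics containing $\Gamma$; we
still call it $I$. A quadric in $I$ is singular at a point of $\Gamma$ if and only if its
restriction to $\P^n$ is. The space $R=V_2/I$ has dimension $3n+c-1-\epsilon$.

By the residue theorem there are non-zero scalars $\lambda_z$ such that
$\int F=\sum_{z\in\Gamma}\lambda_zF(z)$ vanishes for all $F\in V_3$. Applying this to
$x_pQ$ we see that
\begin{equation}\label{e:CB}
\text{a quadric $Q$ vanishing on $\Gamma-D$, with $|D|<n$, belongs to $I$.}
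\end{equation}

Let $|D|=n-1$ and $A=A_D=\vect{u,v}$, and put $s=\dim I_D$. A non-zero $q\in I_D$ is smooth
at some point of $D$, because $I\cap\Sym^2A=0$. Writing $q=ub-vb'$, we get a function
$\gamma_q$ on $\Gamma-D$ such that $b=\gamma_qv$ and $b'=\gamma_qu$.

Take orthogonals in $\F^{\Gamma-D}$ for the pairing defined by $\int$. The image of $AV$
has dimension $2n+1-s$, hence
\[
\dim (AV)^\perp/V=s+c-1,\qquad \dim V_2(-D)^\perp/V=\epsilon .
\]
For $J\subset I$ of codimension $\kappa$, set
$K_J=\{F\in A\,V_2(-D): F|_\Gamma=0\}/AJ$. If $uF_1-vF_2$ represents a class in $K_J$,
then $(F_1,F_2)=\xi\cdot(v,u)$ on $\Gamma-D$ for some $\xi\in(AV)^\perp$. This defines a map
$K_J\to(AV)^\perp/V$ with kernel contained in $AI/AJ$. Therefore
\begin{equation}\label{e:K}
\nu_J\leq s+c+\kappa,\qquad \dim K_J\leq s+c+2\kappa .
\end{equation}
\end{para}

\begin{lemma}\label{l:s}
One has $2s\leq n-1$.
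\end{lemma}

\begin{proof}
We use an argument of Paranjape and Ramanan \cite{PR}. Let $D\subset C$ consist of $r-2$
general points, and let $\mathcal E$ be the kernel of the surjection
$H^0(\theta-D)\otimes\theta\to K_C-D$. It has rank $2$, determinant $\theta+D$, and $s+3$
sections. Moreover $H^0(\theta+D)=H^0(\theta)$. If $2s\geq n$, the kernel of
$\wedge^2H^0(\mathcal E)\to H^0(\theta)$ contains a non-zero decomposable vector, so there
is a line subbundle $B$ with $h^0(B)\geq2$. The product
$H^0(B)\otimes H^0(\mathcal E/B)\to H^0(\theta)$ and \eqref{star} then force
$h^0(B)\geq s+2\geq3$. But the inclusion $B\subset\theta^{\oplus3}$ has at least two
independent components, since it factors through $\mathcal E$. This contradicts
\eqref{star}.
\end{proof}

\begin{para}[Inner projections]\label{p:proj}
Let $J\subset I$ be defined over $\mathbf C$. Let $P$ be a set of $j$ general points of
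$C$, and $z$ a further general point. The tangent hyperplanes at $z$ to the quadrics in
$J^P$ meet in a linear space $T_J(P,z)\subset\P^r$ of dimension $j+1+\delta_J(j)$. Since
$T_J(P+p,z)$ contains $T_J(P,z)$ and $p$, one has
\begin{equation}\label{e:mono}
\delta_J(j')\geq\min\bigl(\delta_J(j),\,r-1-j'\bigr)\quad\text{for } j'\geq j.
\end{equation}
The number $f_J(j)=\dim\Sym^2H^0(\theta-P)/J^P$ satisfies
\begin{equation}\label{e:f}
f_J(j)-f_J(j+1)=2+\delta_J(j).
\end{equation}
\end{para}

\begin{lemma}\label{l:noquad}
Fix $a\geq2$. For $r$ large, the projection of $C$ to $\P^a$ from $r-a$ general points of
$C$ lies on no quadric.
\end{lemma}

\begin{proof}
Assume the contrary, and let $C_E$ denote the projection from a general set $E$. By
\eqref{e:mono}, the projection to $\P^{3a}$ lies on an integral variety of dimension less
than $a$ and degree at most $2^{3a}$.

Suppose that the projection to $\P^\ell$ lies on an integral variety of dimension $j$ and
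degree at most $e$. Consider the following property: in each of $\P^\ell$, $\P^{\ell-1}$,
$\P^{\ell-2}$, the curve $C_E$ lies on exactly one integral variety $Z_E$ of dimension at
most $j$ and degree at most $e$, this variety has dimension $j$, and it is smooth at the
general point of $C_E$. If the property fails, a projection, an intersection or a singular
locus provides a variety of smaller dimension and degree bounded in terms of $e$ and
$\ell$, and we start again with it. The curves $C_E$ have degree at least $3r-O(1)$, so
$j$ never reaches $1$. We may thus assume that the property holds, with $e$ bounded
independently of $r$ and $2\leq j\leq\ell-4$.

The projections $Z_E\dashrightarrow Z_{E+p}$ between these three levels are birational.
Otherwise the line joining a general $p\in C_E$ to a general $x\in Z_E$ meets $Z_E$ in a
third point $x'$. Moving $x$ shows that $T_{x'}Z_E\subset\vect{p,T_xZ_E}$. Moving $p$ then
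shows that $T_pC_E\subset\vect{p,T_xZ_E}$. So the projection of $C_E$ from $T_xZ_E$ is
constant, which is impossible as $Z_E$ has codimension at least $2$.

For each $p\in E$, the variety $Z_E\subset\P^{\ell-1}$ contains a $\P^{j-1}$, the image of
$T_pZ_{E-p}$. These spaces are distinct, for otherwise they would all coincide by symmetry,
and $\theta-2E$ would be effective. Their number exceeds the B\'ezout bound for a finite
Fano scheme of $Z_E$. So $Z_E$ is swept out by a one-parameter family of $\P^{j-1}$'s, and
the same follows in $\P^{\ell-2}$. In both cases only one such space passes through the
general point, since a doubly ruled surface is a plane or a quadric.

Now take $Z_E\subset\P^{\ell-2}$, and let $B$ be the smooth curve parametrising its
rulings. Its genus is bounded. By Zariski's main theorem, a smooth point of $Z_E$ lies on
one ruling or on all of them, so there is a non-constant map $C\to B$. For each $p\in E$,
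the general ruling of $Z_{E-p}$ projects isomorphically onto the general ruling of $Z_E$.
Hence the general fibre of $C\to B$ imposes at most $j$ conditions on
$\sum_pH^0(\theta-E+p)=H^0(\theta)$. The pull-back $L$ of a pencil of bounded degree on $B$
has $h^0(\theta-L)\geq3$, contradicting \eqref{star}.
\end{proof}

\section{Cubic forms with few partial derivatives}\label{S:cubic}

\subsection{A lemma of linear algebra}

Let $D\subset\Gamma$ have $m$ elements. Let $U$ be a vector space with basis
$(x_p)_{p\in D}$ and dual basis $(e_p)$. Let $N\subset\Sym^2U^*$ contain the space $\Diag$
of diagonal forms, and put $\nu=\dim N/\Diag$. Let $G$ be a vector space, each element
$\varphi$ of which determines linearly a vector $\rho(\varphi)\in\F^D$ and a symmetric
trilinear form on $U$. We write $\varphi_p=\varphi(x_p,\cdot,\cdot)$ and
$\varphi_{pk}=\varphi(x_p,x_k,\cdot)\in U^*$. We assume that these data are symmetric, and
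that
\[
\rho_p(\varphi)=0\ \Longrightarrow\ \varphi_p\in N .
\]

\begin{lemma}\label{l:cubic}
Assume that $m$ is large, $\nu\leq2m/3$ and $\dim\rho(G)\geq\nu-c$. Assume also that some
$\varphi$ has $\rho(\varphi)\neq0$, $\rho_p(\varphi)=0$ and $\varphi_p\in\Diag$; this is
automatic if $\dim\rho(G)\geq\nu+2$. Then there are $\varphi\in G$ and $x\in U$ such that
the set $P=\{p:\rho_p(\varphi)e_p(x)\neq0\}$ satisfies
\[
1\leq|P|\leq\max\bigl(1,\ \nu-\dim\rho(G)+O(\sqrt m)\bigr),
\]
and $\varphi(x,x_i,x_j)=0$ for all $i\neq j$ in $D-P$.
\end{lemma}

\begin{proof}
We treat the points one at a time, either shrinking $G$ or enlarging a subspace
$Y\subset U^*$ meant to contain the $\varphi_{pk}$. Write $[Y]=\Sym^2Y+\Diag$. This is the
space of forms whose $k$-th row lies in $Y+\F e_k$ for all $k$.

A \emph{state} consists of a subset $T\subset D$ and subspaces $G'\subset G$,
$Y\subset U^*$, symmetric in the points of $D-T$, such that
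\begin{equation}\label{e:state}
e_p\in Y,\quad \rho_p(\varphi)=0,\quad \varphi_{pk}\in Y+\F\rho_k(\varphi)e_k
\qquad(p\in T,\ k\in D,\ \varphi\in G').
\end{equation}
We start from $(\emptyset,G,0)$. Given a state, let $N'\subset N$ be spanned by $\Diag$
and the $\varphi_k$ with $\varphi\in G'$, $k\notin T$, $\rho_k(\varphi)=0$. Put
\begin{gather*}
\pi=\dim N'/(N'\cap[Y]),\qquad \sigma=\dim\rho(G')-\pi,\\
\Lambda=\dim\rho(G)-\dim\rho(G')+\dim Y+\pi .
\end{gather*}
Initially $\sigma\geq-c$ and $\Lambda\leq\nu$.

\emph{Two moves.} Choose $p\notin T$. Let $Y^+$ be spanned by $Y$ and the $p$-th rows of
the elements of $N'$, and set
\begin{gather*}
G^\circ=G'\cap\ker\rho_p,\qquad G''=\{\varphi\in G^\circ:\varphi_p\in[Y]\},\\
\alpha=\dim G^\circ/G'',\qquad\beta=\dim Y^+/(Y+\F e_p).
\end{gather*}
Both $\alpha$ and $\beta$ are at most $\pi$. Assume for the moment that
\begin{equation}\label{e:alive}
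\rho(G'')\neq0\quad\text{and}\quad Y^+\neq U^* .
\end{equation}
Let $k\notin T+p$. By symmetry, $\rho_k$ is non-zero on $G''$ and $e_k\notin Y^+$. If
$\varphi\in G^\circ$ has $\rho_k(\varphi)=0$, then $\varphi_k\in N'$, so
$\varphi_{pk}\in Y^+$. If $\varphi\in G''$, then $\varphi_{pk}\in Y+\F e_k$. Together these
give
\begin{equation}\label{e:rows}
\varphi_{pk}\in Y+\F\rho_k(\varphi)e_k\ \text{ on } G'',\qquad
\varphi_{pk}\in Y^++\F\rho_k(\varphi)e_k\ \text{ on } G^\circ .
\end{equation}
For $k\in T$ and $\varphi\in G^\circ$ one has $\varphi_{pk}\in Y$ by \eqref{e:state}.
Finally $\varphi_{pp}$ lies in $Y+\F e_p$ on $G''$, and in $Y^+$ on $G^\circ$. We thus have
two new states,
\[
\text{(I)}\quad (T+p,\ G'',\ Y+\F e_p),\qquad\qquad\text{(II)}\quad(T+p,\ G^\circ,\ Y^+).
\]
Move (I) lowers $\pi$ by at least $\beta$, since the $p$-th rows of the new $N'$ lie in
$Y+\F e_p$. Move (II) lowers $\pi$ by at least $\alpha$, since $\varphi_p\in[Y^+]$ for
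$\varphi\in G^\circ$. Accordingly $\sigma$ increases by at least $\beta-\alpha-1$, resp.\
$\alpha-1$, and $\Lambda$ increases by at most $\alpha-\beta+2$, resp.\ $\beta-\alpha+2$.

\emph{Choice of the move.} For $i\neq k$ outside $T$, let
$Y_{ik}=\{\varphi_{ik}:\varphi\in G'\cap\ker\rho_i\cap\ker\rho_k\}$. Let $z$ and $\chi$ be
the dimensions modulo $Y$ of $\sum_kY_{pk}$ and $\sum_{i,k}Y_{ik}$. The first sum lies in
$Y^+$, so $z\leq\beta+1$. By (S1), in the second sum one may restrict $k$ to a fixed set of
at most $z$ points, so $\chi\leq z^2$.

Put $b=c+3$. If $z\leq2b$ we stop. Otherwise $\beta\geq2b$; we make move (I) if
$\beta\geq\alpha+b$, and move (II) if not, in which case $\alpha>b$. Each move raises
$\sigma$ by at least $c+2$. Move (I) increases neither $\Lambda$ nor $\chi$. Move (II)
raises $\Lambda$ by at most $b+1$ and lowers $\chi$ by at least $z\geq\sqrt\chi$, so it
occurs at most $2\sqrt m$ times. Thus $\Lambda\leq\nu+O(\sqrt m)$ throughout.

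This justifies \eqref{e:alive} inductively. Indeed $\dim Y^+\leq\Lambda+1<m$. Moreover
$\rho(G'')\neq0$ holds at the first step by hypothesis, and afterwards because
$\dim\rho(G'')\geq\sigma-1\geq1$.

\emph{Conclusion.} When we stop, let $Y_\infty=Y+\sum Y_{ik}$, so that
$\dim Y_\infty\leq\dim Y+4b^2$. For $k\notin T+p$ one has
$G^\circ=G''+(G^\circ\cap\ker\rho_k)$, so by \eqref{e:rows}
$\varphi_{pk}\in Y_\infty+\F\rho_k(\varphi)e_k$ on $G^\circ$. As $\rho_p$ and $\rho_k$ are
independent on $G'$, symmetry gives
\[
\varphi_{ij}\in Y_\infty+\F\rho_i(\varphi)e_i+\F\rho_j(\varphi)e_j\qquad(\varphi\in G')
\]
for $i\neq j$ outside $T$. By \eqref{e:state} this holds for all $i\neq j$. So every
$\varphi\in G'$ and $x\in Y_\infty^\perp$ have the required vanishing property. Now
$\rho(G')$ and $Y_\infty^\perp$ are non-zero symmetric subspaces of $\F^{D-T}$. By (S1) we
can arrange that $1\leq|P|\leq\max(1,\dim Y_\infty-\dim\rho(G')+2)$, and the bound on
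$\Lambda$ ends the proof.
\end{proof}

\subsection{Application to finite schemes}

\begin{para}[The cubic forms attached to a finite scheme]\label{p:G}
Let $\Xi\subset\P^n$ be a symmetric finite scheme with support $\Gamma$ and ideal sheaf
$\I$, and let $J$ be the space of quadrics containing it. Let $|D|=m=n-1$, $A=A_D$ and
$U=V/A$. For $p\in D$ put
\[
M_p=\{F\in\I_p: dF(p)\in A\}/\fm_p\I_p .
\]
Assume that $\dim M_p=2$ and that the image of $J_D$ in $M_p$ is a line. Choose, in a
symmetric way, linear forms $\mu_p$ on $\O_{\P^n,p}/\fm_p\I_p$ which vanish on $J_D$ but
not on $M_p$. Let $G$ be the space of linear forms
\[
\varphi=\omega+\sum_{p\in D}\rho_p\mu_p,\qquad \omega\in H^0(\O_\Xi)^*,\quad\rho_p\in\F,
\]
which vanish on $AV_2$. Each defines a cubic form on $U$. The space $\rho(G)$ is the
annihilator of the image of
\[
Z=\{F\in AV_2:F|_\Xi=0\}
\]
under $(\mu_p)_{p\in D}$. If $\rho_p=0$, then $\varphi_p$ vanishes on $J$, because
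$x_pJ\subset\fm_k\I_k$ for $k\in D-p$. So we are in the situation of the previous
subsection, with $N$ the annihilator of $AV+J$ and $\nu=\nu_J$.

Let $\varphi,x,P$ be as in the conclusion of Lemma~\ref{l:cubic}, and let $Q\in J$. If
$dQ(p)\in A$ for all $p\in P$, then modulo $AV$ the quadric $Q$ only involves the $x_ix_j$
with $i\neq j$ outside $P$, so $\varphi(xQ)=0$. In other words there are non-zero scalars
$t_p$ such that
\begin{equation}\label{e:rel}
\sum_{p\in P}t_p\,\mu_p(Q)=0\qquad\text{for all $Q\in J$ with $dQ(p)\in A$ for all $p\in P$.}
\end{equation}
\end{para}

\section{Extension to first order}\label{S:first}

\begin{proposition}\label{p:first}
One has $\delta_I(j)\geq1$ for some $j=O(\sqrt n)$.
\end{proposition}

The proof depends on whether or not, for $|D'|=n-2$, there is a non-constant function
$\gamma$ on $\Gamma-D'$ such that $\gamma A_{D'}\subset V$.

\begin{proof}[Proof when such a function exists]
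We apply (\ref{p:G}) to $\Xi=\Gamma$, so that $M_p=A$. Write $D=D'+p$. The quadric
$u(\gamma v)-v(\gamma u)$ lies in $I_D$. It is non-zero: otherwise $\gamma$ equals a
constant $\gamma_0$ on $\Gamma-D$, so $(\gamma-\gamma_0)x_p\in V$ vanishes there, hence
also at $p$. Thus $s\geq1$.

For $q\in I_D$ and $k\in D$, let $\tau_k$ be a tangent vector at $k$ such that
$\tau_k(l)=(\gamma_ql)(k)$ for $l\in A$. By the residue theorem the linear form
\[
F\longmapsto\sum_{z\in\Gamma-D}\lambda_z\gamma_q(z)F(z)+\sum_{k\in D}\lambda_k\tau_k(F)
\]
vanishes on $AV_2$. Evaluating it on $x_kI_D$ shows that $\tau_k$ vanishes on $I_D$. Now
$\tau_k|_A\neq0$ when $q$ is smooth at $k$. Hence the image of $I_D$ in $M_k$ is a line.
After changing the $\tau_k$ by vectors tangent to $\vect D$, our linear form lies in $G$.
This gives $\dim\rho(G)\geq s\geq\nu_I-c$.

The same construction with $\gamma$ and $D'$ gives a linear form vanishing on $A_{D'}V_2$,
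hence an element $\varphi\in G$ with $\rho(\varphi)\neq0$, $\rho_p(\varphi)=0$ and
$\varphi_p$ diagonal. Finally $\nu_I\leq2m/3$ by Lemma~\ref{l:s}. So \eqref{e:rel} holds
with $|P|=O(\sqrt n)$. Applied to quadrics singular at all points of $P$ but one, it shows
that $\delta_I(|P|-1)\geq1$.
\end{proof}

\begin{proof}[Proof when there is no such function]
Now let $|D|=n-2$, and let $w=(w_1,w_2,w_3)$ be a basis of $A=A_D$. We use the dot and
cross products of triples, and write $R(-D)=V_2(-D)/I$.

\emph{Step 1: a space of syzygies.} Consider the complex
\[
V^3\xrightarrow{\ w\times\ }R(-D)^3\xrightarrow{\ w\cdot\ }\F^{\Gamma-D},
\]
whose terms have dimensions $3n+3$, $3(2n+1+c-\epsilon)$ and $3n+2+c$. By our assumption
the first map has a one-dimensional kernel. The cokernel of the second is dual to
$\{\gamma:\gamma A\subset R(-D)^\perp\}$, which has dimension at most $1+3\epsilon$. So the
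middle homology has dimension at most $2c$.

For $T\subset D$ with $t$ elements, let $\cF_T$ be the space of $b\in V^3$ with
$w\cdot b\in I$ such that, for all $p\in T$,
\[
b(p)=0\quad\text{and}\quad x_pb=w\times h_p\ \text{ in $R^3$ for some } h_p\in V^3 .
\]
Then $\dim\cF_T\geq n+2-c-(3+2c)t$. Note that $b(k)$ is the differential of $w\cdot b$ at
$k\in D$.

For $i=1,2,3$, let $a_i(T)$ be the number of $j\geq0$ with the following property: the
values at a further point of $D-T$ of the $b\in\cF_T$ which vanish at $j$ given points of
$D-T$ form a space of dimension at least $i$. Then $\sum a_i(T)$ is the rank of
$\cF_T\to(\F^3)^{D-T}$, whose kernel lies in $A^3$. So for $t\geq1$
\begin{equation}\label{e:prof}
a_1(T)+a_2(T)+a_3(T)\geq n-O(t).
\end{equation}

\emph{Step 2: a residue identity.} Let $b\in\cF_T$ and $b'\in\cF_\emptyset$. On $\Gamma-D$
one has $b\times b'=\phi w$ for some function $\phi$. Since
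$(w\times h)\times b'=(w\cdot b')h-(h\cdot b')w$, one has there $x_p\phi=-h_p\cdot b'$ for
$p\in T$. So for every $l\in A_{D-T}$ the function $l\phi$ is the restriction of an element
$\psi(l)\in R$, which is unique by \eqref{e:CB}. Put $\tau_k(l)=\lambda_k\psi(l)(k)$.
Assume that
\begin{equation}\label{e:cond}
h_p(k)\cdot b'(k)=0\quad\text{whenever } p\in T,\ k\in D-p,\ b(k)=0 .
\end{equation}
For a given $p$ this holds if $b'\in\cF_{\{p\}}$: then $x_p\phi=h'_p\cdot b$ as well, so
$h_p\cdot b'=-h'_p\cdot b$ in $R$.

Let $Q=\sum_iw_iy_i+\sum_{p\in T}x_py_p$ belong to $I_{D-T}$. The cubic
$\sum\psi(w_i)y_i+\sum\psi(x_p)y_p$ equals $\phi Q=0$ on $\Gamma-D$. It vanishes on $T$, by
\eqref{e:cond} and because $y_p(p)=Q(p)=0$. The residue theorem gives
\begin{equation}\label{e:theta}
\sum_{k\in D-T}\tau_k\bigl(dQ(k)\bigr)=0\qquad\text{for all } Q\in I_{D-T}.
\end{equation}
Here $\tau_k|_A=\lambda_k\,b(k)\times b'(k)$, and $\tau_k=0$ as soon as $b(k)=0$ or
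$b'(k)=0$.

\emph{Step 3: if $t$ is a large enough constant, then $a_3(T)=0$ and $a_2(T)>0$.} Suppose
$a_3(T)>0$. Choose $a_1\geq a_2\geq a_3\geq1$ with $a_i\leq a_i(T)$ and
$n-O(t)\leq\sum a_i\leq|D-T|$. Take $b,b'\in\cF_T$ vanishing on disjoint sets. We find that
the products $b\times b'$ which vanish at $j$ given points span, at a further point, a
space of dimension at least $3$, $2$, $1$ if $j+2$ is at most $a_2+a_3$, $a_1+a_3$,
$a_1+a_2$ respectively. So the products span a subspace of $(\F^3)^{D-T}$ of dimension at
least $2\sum a_i-3\geq2n-O(t)$.

Let $I'=I\cap(AV+\vect{x_ix_j:i\neq j\text{ in }T})$. Its dimension is at least
$n-1-c+\binom t2$. By \eqref{e:theta}, the map $I'\to A^{D-T}$, $Q\mapsto(dQ(k))$, has rank
at most $n+O(t)$. So for $t$ a large constant, a non-zero quadric in $I$ is singular along
$D-T$. This contradicts Lemma~\ref{l:noquad}.

If $a_2(T)=0$, then by \eqref{e:prof} some $b\in\cF_T$ vanishes at all but $O(t)$ points of
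$D$, but not at all of them. The quadric $w\cdot b$ again contradicts
Lemma~\ref{l:noquad}.

\emph{Step 4.} Fix $T_0$ as in Step 3, and $T\supset T_0$ with $t=\lceil2\sqrt n\rceil$.
For $k\notin T_0+p$, the values at $k$ of $\cF_{T_0}$ and of $\cF_{T_0+p}$ form the same
plane, by Step 3. So \eqref{e:cond} holds for all $b\in\cF_T$ and $b'\in\cF_{T_0}$.

Since $a_3(T)=0$ and $a_2(T)\leq a_2(T_0)$, we have $a_1(T)+a_2(T_0)\geq n-O(\sqrt n)$, and
both terms are positive. We may therefore choose $b$ and $b'$ so that one of them vanishes
at each point of $D-T$ outside a set $P$ with $|P|=O(\sqrt n)$, while
$b(p)\times b'(p)\neq0$ for some $p\in P$. By \eqref{e:theta}, the map $Q\mapsto dQ(p)$
from $I^{P-p}\cap I_{D-T}$ to $A_{D-T}$ is not onto. As $\binom t2>\nu_I+2|P|$,
Lemma~\ref{l:restr}(ii) gives $\delta_I(|P|-1)\geq1$.
\end{proof}

\begin{proposition}\label{p:J}
One has $\delta_I(0)\leq1$, and there is a subspace $J\subset I$ defined over $\mathbf C$,
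of codimension $O(\sqrt n)$, with $\delta_J(0)=1$.
\end{proposition}

\begin{proof}
If $\delta_I(0)\geq2$, then \eqref{e:mono} and \eqref{e:f} give $f_I(r-a)\leq4a+O(1)$,
which contradicts Lemma~\ref{l:noquad} for $a$ a large constant. Likewise
$\delta_I(j)\leq2$ for $j\leq r/10$, since otherwise $g\geq f_I(j)\geq5(r-j)-O(1)$. By
Proposition~\ref{p:first} there is thus $j=O(\sqrt n)$ with
$\delta_I(j)=\delta_I(j+1)=\delta\in\{1,2\}$.

Fix a general $z\in C$, and write $T(P)=T_I(P,z)$ for $|P|=j,j+1$. Let $|P|=j-1$. Any two
spaces $T(P+p)$ and $T(P+p')$ are hyperplanes in $T(P+p+p')$. Hence either all the $T(P+p)$
share a subspace of codimension $1$, or they are all hyperplanes in a fixed space. The
latter is impossible, because the points $p$ span $\P^r$. Call $T(P)$ the common subspace,
and repeat the argument. We end with a space $T_z$ of dimension $1+\delta$, which contains
the tangent line to $C$ at $z$ and lies in $T_I(P,z)$ for general $P$ with $|P|=j$.

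Let $J_0\subset I$ consist of the quadrics tangent to $T_z$ at $z$ for general $z$. Then
$J_0^P=I^P$ for $|P|=j$, and $\delta_{J_0}(i)=\delta$ for $i\leq j$. By \eqref{e:f}, $J_0$
has codimension at most $\delta j$ in $I$. Adding one quadric to a space $J$ lowers
$\delta_J(0)$ by at most $1$, so some $J$ between $J_0$ and $I$ has $\delta_J(0)=1$.
\end{proof}

\section{The surface}\label{S:surface}

\subsection{Existence}

We fix $J$ as in Proposition~\ref{p:J}, taking $J=I$ if $\delta_I(0)=1$.

\begin{proposition}\label{p:smooth}
At the general point of $C$, the base scheme of $J$ is a smooth surface.
\end{proposition}

\begin{proof}
Its tangent space there has dimension $2$. If the assertion fails, the base scheme of $J$
in $\P^n$ has along $\Gamma$ a finite, non-reduced, curvilinear part $\Xi$. We replace $J$
by the space of all quadrics containing $\Xi$. It is symmetric, it has codimension
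$\kappa=O(\sqrt n)$ in $I$, and it generates the ideal $\I_p$ of $\Xi$ at each
$p\in\Gamma$. In suitable local coordinates $\I_p=(y_1,\dots,y_{n-1},y_n^k)$ with $k\geq2$,
so that $J^{\{p\}}\not\subset\fm_p\I_p$.

Let $|D|=m=n-1$ and $A=A_D$. By Lemma~\ref{l:restr}(iii) and symmetry,
\begin{equation}\label{e:gen}
J^{\{p\}}\cap J_E\not\subset\fm_p\I_p\qquad
\text{if } p\in E\subset D \text{ and } \tbinom{|D-E|}2>\nu_J+2 .
\end{equation}
If $q\in J_D$ is singular at $p\in D$, then $x_pq$ defines a class in $K_J$, with image
$\gamma_qx_p$ in $(AV)^\perp/V$. Let $\nu'$ be the dimension of the span of all these
images. We distinguish three cases.

\emph{Case 1: $s\leq n^{0.6}$.} By \eqref{e:K} we may take $E$ in \eqref{e:gen} with
$|D-E|=O(n^{0.3})$. Write $V_2(-E)=AV+J+B$ with $\dim B=O(n^{0.6})$. Then
\[
A_EV_2(-E)= A\,V_2(-D)+A_EJ+A_EB .
\]
So the cubics in $A_EV_2(-E)$ vanishing on $\Gamma$ form, modulo $A_EJ$, a space of
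dimension at most $\dim K_J+\dim A_EB=O(n^{0.9})$. For each $p\in E$ choose
$Q_p\in J^{\{p\}}\cap J_E$ outside $\fm_p\I_p$. The $x_pQ_p$ are such cubics, so there is a
non-trivial relation $\sum t_px_pQ_p\in A_EJ$. Localising at a point $p$ with $t_p\neq0$
gives $Q_p\in\fm_p\I_p$, a contradiction.

\emph{Case 2: $s\geq n/4$ and $\nu'\leq n^{0.6}$.} Choose $T_0\subset T\subset D$ with
$|T_0|=\lceil2n^{0.3}\rceil$ and $|T|=\lceil2\sqrt n\rceil$. Consider the $q\in J_D$ which
are singular along $T$ and satisfy $\gamma_qx_p\in V$ for all $p\in T_0$. This imposes
$O(n^{0.9})$ conditions.

For such a $q$ and $p'\in T$, set
$\xi_{ij}=\sum_{z\in\Gamma-D}\lambda_z(\gamma_qx_{p'}x_ix_j)(z)$ for $i\neq j$ in $D$. This
$\xi$ belongs to a symmetric space of dimension at most $\nu'$. By the residue theorem
$\xi_{pj}=0$ for $p\in T_0$ and $j\neq p'$. By (S2), applied to $T_0+i+j$, the function
$\xi$ is supported on the pairs containing $p'$. If it were non-zero, moving such a pair to
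$\lfloor m/2\rfloor$ disjoint pairs would give $\nu'\geq\lfloor m/2\rfloor$. So $\xi=0$,
that is $\gamma_qx_{p'}\in V_2(-D)^\perp$. After $\epsilon|T|$ further conditions we find
$q\neq0$ with $\gamma_qA_E\subset V$, where $E=D-T$.

Let $(w_i)$ be a basis of $A_E$, and $w_i'=\gamma_qw_i\in V$. The quadric $q$ is smooth at
some $p\in E$, so we may assume $w'_1(p)\neq0$. By \eqref{e:CB} the minors
$\Delta_i=w_iw_1'-w_1w_i'$, $i\geq2$, lie in $I$. Their differentials at $p$ are
independent. For $Q=\sum w_ib_i\in I_E$, the quadric $Q'=\sum w_i'b_i$ lies in $I$ for the
same reason, and
\[
w_1'Q=w_1Q'+\sum_{i\geq2}b_i\Delta_i .
\]
So modulo $\fm_pI$ every $Q\in I_E$ is a linear combination of the $\Delta_i$. By
Lemma~\ref{l:restr}(ii) it follows that $\delta_I(0)\neq0$, hence $J=I$. It also follows
that $Q\in\fm_p\I_p$ if $Q$ is singular at $p$. This contradicts \eqref{e:gen}.

\emph{Case 3: $s>n^{0.6}$, and either $s<n/4$ or $\nu'>n^{0.6}$.} We use the notation of
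(\ref{p:G}). The tangent line to $\Xi$ at $p$ does not lie in $\vect D$, since otherwise it
would lie in $\vect{D'}$ for every $D'\ni p$ of the same size. Hence $\dim M_p=2$, and the
forms in $A$ vanishing on this tangent line form a line. As $s>\kappa$ we have $J_D\neq0$,
so the latter line is $\{dq(p):q\in J_D\}$.

Let $Z_1=AJ+\sum_px_pJ_D\subset Z$. By what we have just seen, the cubics in $Z$ which are
singular along $D$ have codimension $m$ in $Z$, and they span $Z/Z_1$. Modulo $AJ$ they
form a subspace of $K_J$. Therefore
\[
\dim Z/AJ\leq m+\dim K_J<2m,\qquad \dim Z/Z_1\leq\dim K_J-\nu' .
\]
The image of $Z_1$ in $\bigoplus M_p$ is the direct sum of the images of $J_D$. By the
first inequality these images are lines, so (\ref{p:G}) applies. The second inequality and
\eqref{e:K} give
\[
\dim\rho(G)-\nu_J\geq m-2s+\nu'-O(\sqrt n)\geq n^{0.6}-O(\sqrt n),
\]
where we used Lemma~\ref{l:s}. That lemma also gives $\nu_J\leq2m/3$. By
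Lemma~\ref{l:cubic}, the relation \eqref{e:rel} holds with $P$ a single point $p$. But $J$
maps onto $\I_p/\fm_p\I_p$, and $\mu_p$ is non-zero on $M_p$. This is a contradiction.
\end{proof}

\subsection{Degree and Kodaira dimension}

Let $S$ be the surface given by Proposition~\ref{p:smooth}, $\tilde S$ its minimal
resolution, $H$ the hyperplane class and $K$ the canonical class of $\tilde S$. The curve
$C$ lifts to $\tilde S$. From now on $J$ denotes the space of all quadrics containing $S$,
and $h_S$ its codimension in $\Sym^2H^0(\theta)$.

Let $\Delta\subset\P^N$, $N=r-2$, be the generic hyperplane section of a general hyperplane
section $X$ of $S$. The base scheme of $J$ in $\P^N$ is reduced and finite along $\Delta$.
The restriction of $J$ to $\P^N$ has codimension $h_S-(2r+1)$, which we write as
$2N+\eta$.

\begin{lemma}\label{l:deg}
One has $\deg S\leq2N+O(1+|\eta|^{3/2})$.
\end{lemma}

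\begin{proof}
We apply the notation of (\ref{p:sym}) to $\Delta$, so that $\delta_J(0)=0$. We may assume
that $\deg S>2N$. Then no reducible quadric contains $\Delta$, hence $\nu_J\leq\eta$.
Choose $E$ satisfying the hypothesis of Lemma~\ref{l:restr} for $|P|\leq1$, with
$a=\dim A_E=O(1+\sqrt\eta)$.

Work modulo the ideal generated by $J$. By part (i) of that lemma, $x_ix_j\in A_EV$ for
$i\neq j$ in $E$. Multiplying the quadrics of part (ii) by $x_p$ shows that
$A_Ex_p^2\subset A_EV_2(-E)$. So $V_3$ is spanned by the $x_p^3$ and $A_EV_2(-E)$. Write
$V_2(-E)=uV+B$, with $u\in A_E$ and $\dim B\leq\eta+a$. Then
$A_EV_2(-E)\subset uV_2(-E)+A_EB$. Hence $\Delta$ imposes at most $2N+\eta+a(\eta+a)$
conditions on cubics. Being in linear general position, it imposes at least
$\min(\deg S,3N+1)$. As $\eta\leq O(\sqrt r)$, the lemma follows.
\end{proof}

In particular $H^2\leq 2r+O(r^{3/4})<\deg C$. So no effective divisor of degree at most
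$H^2$ contains $C$, and \eqref{star} implies:
\begin{equation}\label{e:surf}
\text{no line bundle $M$ on $\tilde S$ has $h^0(M)\geq2$ and $h^0(H-M)\geq3$.}
\end{equation}
A reduced curve of degree $e$ imposes at most $2e$ conditions on hyperplanes. Hence
\begin{equation}\label{e:pencil}
\text{no line bundle $M$ on $\tilde S$ has $h^0(M)\geq2$ and $H\cdot M\leq r/3$.}
\end{equation}

For series of degree at most $2\Cliff(C)+3$ computing the Clifford index, a statement
similar to the next one is proved in \cite{X}.

\begin{lemma}\label{l:low}
One has $\deg S\geq2r-2$.
\end{lemma}

\begin{proof}
Assume $H^2\leq2r-3$. By Clifford's theorem $H$ is non-special on the normalisation of $X$,
which thus has genus at most $H^2+1-r$. So $k=-H\cdot K\geq2r-H^2\geq3$, and $\tilde S$ is
birationally ruled over a curve $B$ of genus $q$. We contradict \eqref{e:surf}.

Assume first $q=0$. Blow up $\tilde S$ until it is a blow-up of $\P^2$ in at least three
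points. As $H$ is nef, a sequence of Cremona reflections of the Picard lattice brings it to
the standard form
\[
H=dL-\textstyle\sum m_iE_i,\qquad m_1\geq m_2\geq\dots\geq0,\qquad d\geq m_1+m_2+m_3,
\]
with $K=-3L+\sum E_i$; see \cite{Ha}. Put $F=L-E_1$ and $e=H\cdot F$. Then $\chi(F)=2$ and
$\chi(H-F)=(H^2+k)/2-e$. By \eqref{e:surf} and Riemann--Roch, $H^2-2e\leq2$, so $e$ is
large. Write $m_3=m$, $m_1=m+\alpha$, $m_2=m+\beta$ and $d=m_1+m_2+m_3+\gamma$. Then
$e=2m+\beta+\gamma$, and a direct computation gives
\begin{multline*}
H^2-2e\geq(k-4+2\alpha+2\beta+3\gamma)\,m\\
+(\beta+\gamma)(\beta+\gamma-2)+\sum_{i\geq4}m_i(m-m_i).
\end{multline*}
The right-hand side is large unless $\alpha=\beta=\gamma=0$ and $k\leq4$. In that case
$\sum_{i\geq4} m_i\equiv-k$ modulo $m$, so the last sum is at least $k(m-k)$, and the
right-hand side is large again. This is a contradiction.

Now let $q\geq1$, let $F$ be a fibre and $e=H\cdot F$. There is a relatively minimal model,
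with canonical class $K_0$, for which the multiplicities of $H$ satisfy $0\leq m_i\leq e/2$.
One has
\[
H^2=ek+e^2(2q-2)+\textstyle\sum m_i(e-m_i).
\]
Let $\delta\leq(q+3)/2$ be the gonality of $B$. By \eqref{e:surf}, $\delta(e+1)\geq r-1$.
If $q\geq2$ and $e\geq2$, the formula gives $\delta(e+1)\leq3r/8+O(\sqrt r)$, a
contradiction. If $q=1$, then $r/3\leq e\leq2r/3$ and $-H\cdot K_0=k+\sum m_i\leq12$. The
class $M=F-K_0$ then has $\chi(M)=3$ and $\chi(H-M)\geq r-e-11$, contradicting
\eqref{e:surf}.

There remains the case $e=1$, in which $\delta\geq(r-1)/2$ and $r-4\leq q\leq r-2$. Here
$\tilde S=\P(\mathcal E)$ with $h^0(\mathcal E)\geq r+1$. By Lemma~\ref{l:gon}, $C\to B$
has degree at least $4$. Since $C$ meets every section non-negatively, every line subbundle
of $\mathcal E$ has degree at most $(g-1)/4$. A section of $\mathcal E$ vanishing at
$\lfloor r/2\rfloor$ points thus gives a subbundle $L$ such that both $L$ and
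$\mathcal E/L$ have degree between $r/2-1$ and $3r/2$. As $\Cliff(B)\geq\delta-3$
\cite{CM}, a line bundle of degree $d$ in this range has at most $d/2-r/4+O(1)$ sections.
So $h^0(\mathcal E)\leq r/2+O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The space $I/J$ embeds in $H^0(\tilde S,2H-C)$, and $H\cdot(2H-C)\leq O(r^{3/4})$. By
\eqref{e:pencil}, $\dim I/J\leq1$. Hence $\eta=O(1)$, and the bounds on $\deg S$ follow
from Lemmas~\ref{l:deg} and~\ref{l:low}. By Castelnuovo's bound $X$ has genus at most
$r+O(1)$, so $H\cdot K\leq O(1)$. On a surface of positive Kodaira dimension, a universally
bounded multiple of $K$ moves in a pencil. This is excluded by \eqref{e:pencil}.
\end{proof}

\section{Curves of genus $4r-3$ and $4r-2$}\label{S:low}

\subsection{Classification}

We keep the notation of the previous subsection and assume $g\leq4r-2$, so that
$h_S\leq g+1\leq4r-1$. We use the lemmas of Castelnuovo and of Fano and Eisenbud--Harris
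(\cite{EH}, see also \cite[\S2]{Pe}). They say that at least $2N+3$ (resp.\ $2N+5$) points
of $\P^N$ in uniform position, imposing $2N+1$ (resp.\ $2N+2$) conditions on quadrics, lie
on a rational (resp.\ elliptic) normal curve. Such a curve lies on all the quadrics
containing the points, so this cannot happen for $\Delta$. Together with Lemma~\ref{l:low}
this gives $2r-2\leq\deg S\leq2r$ and $h_S\geq4r-2$. Moreover, if $\deg S\geq2r-1$, then
$\Delta$ imposes $2N+2$ conditions on quadrics and $h_S=4r-1$.

If $S$ is not birationally ruled, it has Kodaira dimension $0$. Let $S_0$ be the minimal
model of $\tilde S$. Then $K\equiv\sum E_i$, where the $E_i$ are the total exceptional
divisors, and $H\cdot E_i\geq1$ because the resolution is minimal. If $\deg S=2r-2$, then
$X$ has genus at most $r$, so $H\cdot K=0$ and $\tilde S=S_0$. Since
$r+1\leq h^0(H)=\chi(\O_{S_0})+r-1$, this is a $K3$ surface.

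\begin{proof}[Proof of Theorem~\ref{t:index2}]
Here $h_S=4r-2=g+1$ and $\deg S=2r-2$. So $\Delta$ consists of $2N+2$ points imposing
$2N+1$ conditions on quadrics, and every quadric containing it comes from $J$. Such a set
is arithmetically Gorenstein \cite{DGO}. By duality, its ideal is generated by quadrics
unless the Koszul group $K_{N-1,1}(\Delta)$ is non-zero. In that case $\Delta$ would lie on
a rational normal curve, by Green's strong Castelnuovo lemma \cite[Thm.~3.c.6]{Gr}.

Hence the coordinate ring of $\Delta$ is the quotient of that of $S$ by two linear forms.
It follows that $S$ is arithmetically Gorenstein with $\omega_S=\O_S$. There is a quadric
$Q$ containing $C$ but not $S$. The curve $S\cap Q$ is Cohen--Macaulay of degree $4r-4$, so
it equals $C$. Thus $S$ is smooth along the ample divisor $C$, hence has isolated
singularities and is normal. The last assertion was shown above.
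\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exc}]
Assume that $S$ is not birationally ruled. If $\deg S=2r-2$, then $\tilde S$ is a $K3$
surface. The class $R=C-2H$ has $H\cdot R=1$, and $C^2=2g-2$ gives $R^2=-2$. This is
case~(a).

Let $\deg S\geq2r-1$. Then $h_S>g$, so $Z=2H-C$ is effective. The Hilbert function of
$\Delta$ gives $p_a(X)\leq2\deg S-3r+3$, with equality only if $X$ is arithmetically
Cohen--Macaulay. So the triple $(H^2,H\cdot Z,H\cdot K)$ is either $(2r-1,1,1)$, or
$(2r,3,k)$ with $k\in\{0,2,4\}$. If $k=4$, then $X$ is smooth and arithmetically
Cohen--Macaulay. Then $S$ is normal and $h^0(\omega_S)=h^1(\O_X(1))=2$, contradicting
\eqref{e:pencil}. So $H\cdot K\leq2$.

Write $H=H_0-\sum h_iE_i$ and $Z=Z_0+\sum z_iE_i$, with $H_0$ nef and $Z_0$ effective on
$S_0$. By adjunction $C\cdot(K-Z)=0$, which reads
\[
Z_0^2=\sum z_i(z_i-1)+2(H\cdot Z-H\cdot K).
\]
All the terms on the right are non-negative. On the other hand, the Hodge index theorem
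gives
\[
2r\,Z_0^2\leq(H_0\cdot Z_0)^2\leq\bigl(3+2\textstyle\sum|z_i|\bigr)^2 .
\]
For $r$ large this forces $Z_0^2=0$. Hence $H\cdot Z=H\cdot K=1$. There is thus a single
exceptional curve $E$, and $H=H_0-E$, $H_0^2=2r$, $Z=Z_0+zE$ with $z\in\{0,1\}$ and
$H_0\cdot Z_0=1-z$.

Since $r+1\leq h^0(H_0)=r+\chi(\O_{S_0})$, the surface $S_0$ is a $K3$ or an Enriques
surface. It carries no effective divisor $F$ with $F^2=0$ and $H_0\cdot F=1$, because
$h^0(2F)\geq2$ would contradict \eqref{e:pencil}. So $z=1$. In the Enriques case the centre
of the blow-up would be a base point of $|H_0|$, and Reider's theorem \cite{Re} would
provide such an $F$. So $S_0$ is a $K3$ surface, $Z_0=0$, and $C\sim2H_0-3E$.
\end{proof}

\subsection{A second family of exceptional curves}\label{s:new}

\begin{proof}[Proof of Proposition~\ref{p:new}]
Let $S_0\subset\P^{r+1}$ be a $K3$ surface of degree $2r$ whose Picard group is generated
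by $H_0$. Its smooth hyperplane sections have Clifford index $\lfloor r/2\rfloor\geq3$
\cite{La}. It is cut out by quadrics, contains no line, and lies on no quadric of rank at
most $4$. So $H=H_0-E$ embeds its blow-up $S$ at a general point in $\P^r$, and $S$ lies on
no quadric of rank at most $4$.

A very ample line bundle whose Clifford index is less than that of the curve is normally
generated \cite{GL}. This applies to the hyperplane sections of $S$, and to those of its
projection from a general point $z\in S$. It follows that the quadrics cut out the complete
system $|2H|$, with $h^0(2H)=4r-1$, and that the projected surface imposes at least $4r-4$
conditions on quadrics. As in \eqref{e:f}, the quadrics containing $S$ therefore cut out
$S$ near $z$.

The system $|2H-E|=|2H_0-3E|$ is cut out by the quadrics containing the line $E$. So it is
base point free, and $h^0(2H-E)=4r-4$. Its general member $C$ is smooth and connected, of
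degree $4r-3$, and $K_C=2H|_C$. It is linearly normal, because $H^1(H-C)=H^1(H)^*=0$.

The quadrics of rank at most $4$ containing a given line form an affine cone of dimension
$4r-5$. So the general $C$ lies on no quadric of rank at most $4$, and by \eqref{e:trick}
its gonality is at least $2r$. On the other hand $\Cliff(C)\leq\Cliff(\theta)=2r-3$, and
the gonality is at most $\Cliff(C)+3$ \cite{CM}. Hence $C$ has gonality $2r$ and Clifford
index $2r-3$, and it is exceptional.

Suppose that $C$ lies on a $K3$ surface. By Knutsen's classification \cite[Thm.~2]{Kn},
there is on this surface a smooth curve $D$ with $g=2D^2+2$, such that the Clifford index
of $C$ is computed only by $\O_C(D)$. Thus $\O_C(D)=\theta$, and $C\subset\P^r$ lies on a
surface of degree at most $D^2=2r-2$. By B\'ezout's theorem, every quadric containing $C$
contains this surface. But we have seen that these quadrics cut out $C$ near its general
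point. This is a contradiction.
\end{proof}

\end{document}
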